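\documentclass[10pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\Mod{\mathrm{Mod}}
\def\vol{\mathrm{vol}}
\def\T{\mathcal{T}}
\def\A{\mathcal{A}}
\def\ZZ{\mathbb{Z}}

\begin{document}

\title{\textbf{The asymptotic behavior of least Weil--Petersson translation lengths}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Weil--Petersson systole of the moduli space of genus $g$ surfaces with $n$ marked points has order $1/\sqrt{2g-2+n}$, with constants independent of both $g$ and $n$. In particular, the logarithmic factor that Tsai found for the Teichm\"uller metric in fixed genus $g\geq2$ does not occur for the Weil--Petersson metric.
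\end{abstract}

\section{Introduction}

Throughout, $S=S_{g,n}$ is a closed oriented surface of genus $g$ with $n$ marked points, where $3g-3+n\geq1$, and $|\chi|=2g-2+n$. The mapping class group $\Mod(S)$, which may permute the marked points, acts on the Teichm\"uller space $\T(S)$ by isometries of the Weil--Petersson distance $d$. The {\bf translation length} of $f\in\Mod(S)$ is
\begin{align*}
\ell(f)=\inf\{d(X,fX)\mid X\in\T(S)\}.
\end{align*}
The translation lengths of pseudo-Anosov classes are the lengths of the closed Weil--Petersson geodesics in the moduli space $\mathcal{M}_{g,n}$. The {\bf Weil--Petersson systole} of $\mathcal{M}_{g,n}$ is therefore
\begin{align*}
w_{g,n}=\inf\{\ell(f)\mid f\in\Mod(S_{g,n})\text{ pseudo-Anosov}\}.
\end{align*}
We determine its order of magnitude for every surface.

\begin{theorem}\label{main}
There is a universal constant $C$ such that
\begin{align*}
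\frac{1}{C\sqrt{2g-2+n}}\leq w_{g,n}\leq\frac{C}{\sqrt{2g-2+n}}
\end{align*}
for all $g,n\geq0$ with $3g-3+n\geq1$.
\end{theorem}

The lower bound is due to Brock and Bromberg \cite{BB}; see also \cite{KM}. Our contribution is the upper bound. As far as we know, the best earlier upper bounds come from Linch's inequality \cite{Li},
\begin{align}\label{linch}
w_{g,n}\leq\sqrt{2\pi|\chi|}\;l_{g,n},
\end{align}
where $l_{g,n}$ is the logarithm of the least pseudo-Anosov dilatation on $S_{g,n}$. This matches the lower bound whenever $l_{g,n}=O(1/|\chi|)$. Such an estimate was proved for $n=0$ by Penner \cite{Pe}, for $g=0$ by Hironaka and Kin \cite{HK}, for $g=1$ by Tsai \cite{Ts}, along rational rays by Valdivia \cite{Va}, and for fixed $n$ or $g\geq Cn\log^2n$ by Yazdi \cite{Ya}.

However, Tsai \cite{Ts} proved that $l_{g,n}$ has order $\frac{\log n}{n}$ when $g\geq2$ is fixed. In that case the known bounds were
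\begin{align*}
\frac{1}{c_g\sqrt n}\leq w_{g,n}\leq\frac{c_g\log n}{\sqrt n},
\end{align*}
and no choice of examples can close this gap by way of (\ref{linch}).

We recall the idea behind Tsai's theorem. Forget the marked points. A short pseudo-Anosov class then has a power that becomes the identity or a multitwist. This power has Lefschetz number $2-2g<0$, which forces a saddle fixed point, and the saddle produces the logarithm. We carry out the same reduction for the Weil--Petersson metric. It shows that when $n$ is much larger than $g$, an optimal example must become a root of the identity or of a multitwist, of degree at least a fixed multiple of $g$. We build our examples over a rotation of order $2g+1$, and we enclose the points that move with this rotation in polygons with many sides. Retriangulating these polygons takes about $\log n$ rounds of flips. The Weil--Petersson costs of the rounds form a geometric series, so the logarithm disappears.

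The method also gives the answer for surface braids, that is, for classes that become trivial when the marked points are forgotten.

\begin{theorem}\label{braids}
There is a universal constant $C$ such that, for $g\geq2$ and $n\geq100g$, the infimum of $\ell(f)$ over pseudo-Anosov surface braids $f\in\Mod(S_{g,n})$ lies between $\frac{g}{C\sqrt n}$ and $\frac{Cg}{\sqrt n}$.
\end{theorem}

\subsection{Outline of the paper}
Section \ref{pre} collects background and proves the estimate for polygons. Section \ref{lower} treats the lower bounds. In Section \ref{upper} we construct examples for $n\geq100g$, and then reach the remaining surfaces by double covers. The Appendix proves the criterion we use to recognize pseudo-Anosov classes. The symbols $c$, $C_1,C_2,\dots$ denote positive universal constants.

\section{Preliminaries}\label{pre}

\subsection{The Weil--Petersson metric}

We regard the marked points of $X\in\T(S)$ as cusps and write $dA$ for hyperbolic area. The Weil--Petersson norm of a tangent vector at $X$ is the infimum of $(\int_X|\mu|^2dA)^{1/2}$ over the bounded Beltrami differentials $\mu$ that represent it. We need the following facts. Parts 1 and 2 are from \cite{Ma,DW}, and part 3 is from \cite[\S4]{Wo}.

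\begin{theorem}\label{facts}
\begin{enumerate}
\item The completion of $\T(S)$ is a CAT(0) space. It is obtained by adding, for each multicurve $\Gamma$, a stratum $\T_\Gamma$ of surfaces on which $\Gamma$ is pinched. The closure of $\T_\Gamma$ is convex, and is isometric to the product of the completed Teichm\"uller spaces of the components of $S-\Gamma$. Multitwists about $\Gamma$ fix it pointwise.
\item A pseudo-Anosov class $f$ has an axis in $\T(S)$. Hence $\ell(f^k)=k\,\ell(f)$ for $k\geq1$.
\item If $\Gamma$ has total length $\Lambda$ on $X$, then $d(X,\T_\Gamma)\leq\sqrt{2\pi\Lambda}$.
\end{enumerate}
\end{theorem}

By parts 1 and 3, every multitwist $T$ about $\Gamma$ satisfies
\begin{align}\label{twist}
d(X,TX)\leq2\sqrt{2\pi\Lambda},
\end{align}
whatever its exponents. The use of large twists at bounded cost to produce short Weil--Petersson geodesics goes back to Leininger, Minsky, Souto and Taylor \cite{LMST}.

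\begin{lemma}\label{forget}
Forgetting an invariant set of marked points does not increase translation length, provided that the resulting surface is hyperbolic. Lifting to a double cover branched over marked points, with all preimages of marked points marked, multiplies translation length by at most $\sqrt2$.
\end{lemma}

\begin{proof}
When points are forgotten, a Beltrami differential representing a tangent vector also represents its image, and $dA$ decreases by the Schwarz lemma. Under a double cover both $\mu$ and $dA$ pull back, so $\int|\mu|^2dA$ doubles. Both maps of Teichm\"uller spaces are equivariant.
\end{proof}

\subsection{Triangulations}

Assume $n\geq1$. An ideal triangulation $\Delta$ of $S$ has $3|\chi|$ arcs and $2|\chi|$ triangles. Positive lambda lengths on the arcs determine a point of $\T(S)$ with a horocycle at each cusp \cite{Pe-dec}. Let $X_\Delta$ be the point for which all lambda lengths are $1$. Then $X_{f\Delta}=fX_\Delta$ for every $f\in\Mod(S)$.

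On $X_\Delta$, the circles inscribed in adjacent triangles touch the common arc at the same point. Two points of tangency in one triangle are at distance less than $1$. So a closed curve that crosses $\Delta$ a total of $N$ times has geodesic length at most $N$.

A {\bf round} of flips is the simultaneous flip of a set of arcs, no two of which lie on a common triangle; compare \cite{Bo,DP}.

\begin{lemma}\label{round}
If $\Delta'$ is obtained from $\Delta$ by a round of $m$ flips, then $d(X_\Delta,X_{\Delta'})\leq C_1\sqrt m$.
\end{lemma}

\begin{proof}
For $u\in[1,2]$, let $Y_u$ be the point with lambda length $u$ on the $m$ new arcs of $\Delta'$ and $1$ on the other arcs. Then $Y_1=X_{\Delta'}$, and $Y_2=X_\Delta$ by the Ptolemy relation. The surface $Y_u$ is glued from triangles that do not depend on $u$, together with $m$ copies of the decorated ideal quadrilateral $P_u$ with sides $1$ and diagonal $u$.

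We choose homeomorphisms $h_u:P_1\to P_u$ once and for all. On each side, $h_u$ is the isometry that respects the horocycles. Near an ideal vertex, use half-plane coordinates in which the horocycle has height $1$. There $P_u$ is a strip $[0,\omega(u)]\times[H,\infty)$, with $\omega$ smooth and positive and $H$ a large constant, and we let $h_u$ rescale the first coordinate. What remains of $P_u$ is a compact octagon depending smoothly on $u$. Extend $h_u$ over it as a smooth family of piecewise smooth bi-Lipschitz maps. The derivative at $v=u$ of the Beltrami coefficient of $h_vh_u^{-1}$ is then bounded by a universal constant $K$.

These maps glue to the identity on the other triangles. So the velocity of the path $Y_u$ is represented by a Beltrami differential bounded by $K$ and supported on $m$ ideal quadrilaterals. Their total area is $2\pi m$, so the path has length at most $K\sqrt{2\pi m}$.
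\end{proof}

We say that a system of disjoint arcs {\bf fills} $S$ if every complementary region is an open disk containing at most one marked point. The next proposition is our main tool. Its recursion is Kirkpatrick's \cite{Ki}. A similar geometric series appears in Cavendish and Parlier's bound on the diameter of $\mathcal{M}_{0,n}$ \cite{CP}.

\begin{proposition}\label{polygon}
If two triangulations $\Delta$ and $\Delta'$ contain a common filling arc system $\A$, then
\begin{align*}
d(X_\Delta,X_{\Delta'})\leq C_2\sqrt{|\chi|}.
\end{align*}
\end{proposition}

\begin{proof}
Suppose first that no complementary region contains a marked point. Cutting along $\A$ gives polygons, each with two triangulations. We treat the corners of a polygon as distinct vertices, even if they are identified in $S$. Let $M$ be the total number of vertices of the polygons that are not triangles. Then $M\leq6|\chi|$.

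Consider a polygon with $r\geq4$ vertices. The diagonals of its two triangulations have $4(r-3)$ ends in all, so at least $r/2$ vertices meet at most $7$ of them. Such a vertex is joined to at most $9$ others by a side, or by a diagonal of either triangulation. Choosing greedily, we find a set $I$ of at least $r/20$ of these vertices, no two of which are joined.

Work in one of the two triangulations. No triangle has two vertices in $I$. Flipping a diagonal at $v\in I$ lowers the number of diagonals at $v$. The new diagonal joins two neighbors of $v$, so it does not meet $I$. Hence at most $7$ rounds remove every diagonal that meets $I$. Do this in both triangulations and in all the polygons at once. This takes at most $14$ rounds, each of at most $M$ flips.

Both triangulations now contain the diagonal that cuts off $v$, for each $v\in I$. Add these diagonals to $\A$. The new value of $M$ is at most $\frac{19}{20}$ of the old one. We repeat until $M=0$, at which point the triangulations agree. By Lemma \ref{round},
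\begin{align*}
d(X_\Delta,X_{\Delta'})\leq14\,C_1\sqrt{6|\chi|}\;\sum_{j\geq0}\left(\frac{19}{20}\right)^{j/2}.
\end{align*}

In general, a region may contain one marked point. Each of $\Delta$ and $\Delta'$ then has an arc from this point to a corner of the region. These two arcs are radii of a disk, so they are disjoint or equal. Let $\Delta''$ be a triangulation containing $\A$ and all the chosen radii. The first case applies to the pair $\Delta,\Delta''$ and to the pair $\Delta'',\Delta'$.
\end{proof}

\subsection{Lefschetz numbers}

For $f\in\Mod(S_{g,n})$, let $\widehat f\in\Mod(S_{g,0})$ be the class obtained by forgetting the marked points, and let $\widehat f_*$ be its action on $H_1(S_{g,0};\mathbb{R})$. The {\bf Lefschetz number} is $L(f)=2-\mathrm{trace}(\widehat f_*)$. It equals the sum of the fixed point indices of any representative of $\widehat f$ with isolated fixed points. The first of the next two propositions is Tsai's computation \cite[\S2.3]{Ts}.

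\begin{proposition}\label{unip}
If $\widehat f$ is the identity or a multitwist, then $L(f)=2-2g$, and $\widehat f_*$ fixes a subspace of dimension at least $g$.
\end{proposition}

\begin{proof}
The twisting curves are disjoint, so their classes span an isotropic subspace, which $\widehat f_*$ fixes. This subspace contains the image of $\widehat f_*-1$. Hence $\widehat f_*-1$ has rank at most $g$ and square zero.
\end{proof}

\begin{proposition}\label{lift}
Suppose that $\widehat f$ has odd order $p=2g+1$, and that $L(f^j)=3$ whenever $p\nmid j$. Let $W$ be a nonempty $f$-invariant set of marked points with $|W|$ even. Then $f$ lifts to a double cover branched exactly over $W$.
\end{proposition}

\begin{proof}
The trace of $\widehat f_*^{\,j}$ is $-1$ if $p\nmid j$, and is $p-1$ otherwise. So the characteristic polynomial of $\widehat f_*$ is $1+t+\dots+t^{p-1}$, and $\det(1-\widehat f_*)=p$ is odd.

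Double covers branched exactly over $W$ correspond to the classes in $H^1(S_{g,0}-W;\ZZ/2)$ that are nonzero on a small loop about each point of $W$. Since $|W|$ is even, these classes form a nonempty affine space over $H^1(S_{g,0};\ZZ/2)$. The map $f$ acts on it affinely, and $1$ is not an eigenvalue of the linear part. Therefore $f$ fixes one of the classes.
\end{proof}

\section{Bounding the translation length from below}\label{lower}

Let $M_f$ be the mapping torus of $f$, with the marked points removed. For pseudo-Anosov $f$, Brock and Bromberg \cite{BB} prove
\begin{align*}
\vol(M_f)\leq\frac32\sqrt{2\pi|\chi|}\;\ell(f).
\end{align*}
The first Betti number of an orientable hyperbolic $3$-manifold of finite volume is at most a universal multiple of its volume; see \cite{ALM}. Together these give
\begin{align}\label{betti}
\ell(f)\geq\frac{c\;b_1(M_f)}{\sqrt{|\chi|}}.
\end{align}
Since $b_1(M_f)\geq1$, the lower bound of Theorem \ref{main} follows.

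By the Nielsen--Thurston classification, either $\widehat f$ has a pseudo-Anosov component, or a power of $\widehat f$ is the identity or a multitwist. Following Tsai, we treat the two cases separately.

\begin{theorem}\label{cases}
Let $g\geq2$, and let $f\in\Mod(S_{g,n})$ be pseudo-Anosov.
\begin{enumerate}
\item If $\widehat f$ has a pseudo-Anosov component, then $\ell(f)\geq c/\sqrt{2g-2}$.
\item If $\widehat f^{\,m}$ is the identity or a multitwist, where $m\geq1$, then
\begin{align*}
\ell(f)\geq\frac{c\,|L(f^m)|}{2m\sqrt{|\chi|}}=\frac{c\,(g-1)}{m\sqrt{2g-2+n}}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
In case 1, let $\Gamma$ be the canonical reduction system of $\widehat f$, which may be empty. Let $Y$ be a pseudo-Anosov component, and let $r$ be the number of components in its orbit. Then $r|\chi(Y)|\leq2g-2$. The class $\widehat f^{\,r}$ preserves the corresponding $r$ factors of the closure of $\T_\Gamma$. By (\ref{betti}), it moves every point of each of these factors by at least $c/\sqrt{|\chi(Y)|}$. Nearest point projection to the closure of $\T_\Gamma$ is equivariant and does not increase distance. With Lemma \ref{forget} we obtain
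\begin{align*}
\ell(f)\geq\ell(\widehat f)\geq\frac{\ell(\widehat f^{\,r})}{r}\geq\frac{c\sqrt r}{r\sqrt{|\chi(Y)|}}\geq\frac{c}{\sqrt{2g-2}}.
\end{align*}

In case 2, the first homology of $M_{f^m}$ surjects onto that of the closed mapping torus of $\widehat f^{\,m}$. By Proposition \ref{unip}, $b_1(M_{f^m})\geq g+1>\frac12|L(f^m)|$. Now apply (\ref{betti}) to $f^m$.
\end{proof}

\begin{remark}
Suppose that $\ell(f)\leq K/\sqrt{|\chi|}$ and that $n/g$ is large compared with $K^2$. Then case 1 is impossible, and case 2 requires $m\geq c(g-1)/K$. The examples below are built over rotations of large order.
\end{remark}

\section{Examples which provide an upper bound}\label{upper}

\subsection{The basic construction}

Our examples are modeled on Tsai's cyclic covers \cite{Ts} of the Hironaka--Kin braids \cite{HK}; see also \cite{KT}. Call a triple of integers $(p,a,b)$ {\bf admissible} if $p\geq3$ is odd, $a,b\geq10p$, and each of $a$, $b$ and $a-b$ is prime to $p$. Fix an admissible triple, and put $\nu=\min\{a,b\}$.

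Take unit squares $Q_j$ for $j\in\ZZ/p$, with horizontal coordinate $s$. Glue them by translations as follows:
\begin{itemize}
\item the left half of the top of $Q_j$ to the left half of the bottom of $Q_{j-a}$;
\item the right half of the top of $Q_j$ to the right half of the bottom of $Q_{j-b}$.
\end{itemize}
The left halves of the squares form one vertical cylinder of circumference $p$, and so do the right halves. Turning about the midpoint of the top of $Q_j$, we pass through the bottom of $Q_{j-a}$ and arrive at the top of $Q_{j-a+b}$. Since $b-a$ is prime to $p$, the $2p$ midpoints become a single point $z$, of cone angle $2\pi p$.

Cap the left and right boundary circles by round disks with centers $x$ and $y$. The closed surface has Euler characteristic $3-p$, so its genus is $(p-1)/2$.

Let $\sigma$ translate each $Q_j$ to $Q_{j+1}$. Let $\phi$ move the points of the left cylinder upward by $(1-2s)/a$, and those of the right cylinder upward by $(2s-1)/b$. Extend both maps over the caps by rotations. They commute, and we define
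\begin{align*}
R=\sigma\phi.
\end{align*}

On the left circle, upward translation by $1$ agrees with $\sigma^{-a}$. So on this circle $R^a$ is the identity, and $R^p$ is upward translation by $p/a$. An orbit of $R$ there consists of $a$ equally spaced points. Choose one such orbit $A$. Likewise choose an orbit $B$ of $b$ points on the right circle. Let $Z$ be the set of the $p$ centers of the squares. We mark the $R$-invariant set
\begin{align*}
V=A\cup B\cup Z\cup\{z\}\cup E,
\end{align*}
where $E$ is any subset of $\{x,y\}$. Call the resulting marked surface $\Sigma$. It satisfies $|\chi(\Sigma)|\leq a+b+2p\leq2(a+b)$.

Consecutive points of $A$, and of $B$, are at most $\frac1{10}$ apart. So there are straight segments $\delta$ and $\delta'$ in $Q_0$, each joining a point of $A$ to a point of $B$, with heights in $(0,\frac18)$ and $(\frac12,\frac58)$ respectively. For $j\in\ZZ$, we call the arcs $\delta_j=R^j\delta$ and $\delta'_j=R^j\delta'$ {\bf rungs}. Let $\gamma_j$ and $\gamma'_j$ be the boundaries of their regular neighborhoods. Each of these curves bounds a disk with two marked points.

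Let $\A_i$ consist of the $a+b$ arcs into which $A$ and $B$ divide the two circles, together with the rungs $\delta_j,\delta_j'$ for $i\leq j<i+p$. Thus $\A_i=R^i\A_0$.

\begin{lemma}\label{disjoint}
The rungs $\delta_j,\delta'_j$ with $0\leq j\leq\nu/4$ can be isotoped to be pairwise disjoint, endpoints included, and to meet the two circles only at their endpoints. Each $\A_i$ is a filling arc system.
\end{lemma}

\begin{proof}
For these $j$, the map $\phi^j$ raises points by at most $\frac14$. So $\delta_j$ lies in $Q_j$ at heights in $(0,\frac38)$, and $\delta_j'$ lies in $Q_j$ at heights in $(\frac12,\frac78)$. These strips have no marked points in their interiors, so we may straighten the rungs. Of two straightened rungs in the same strip, the one with larger index is higher at both ends. This proves the first statement.

Among the complementary regions of $\A_0$ are the two caps, and $p$ disks, each lying between $\delta_j$ and $\delta'_j$ and containing one point of $Z$. The remaining $2p$ pieces of squares are glued cyclically about $z$ and form one more disk. So $\A_0$ fills, and hence so does $\A_i$.
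\end{proof}

\begin{lemma}\label{fill}
The curves $\gamma_j,\gamma'_j$ with $j\in\ZZ$ are pairwise nonisotopic. Every essential curve on $\Sigma$ crosses one of them.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the core curves $s=\frac14$ and $s=\frac34$ of the two cylinders. The class $D=R^{pab}$ is a multitwist about $\alpha\cup\beta$, with exponents of absolute value $b$ and $a$. The curve $\alpha$ bounds a disk containing all of $A$ and none of $B$. This disk cannot be disjoint from, or nested with, a disk containing exactly one point of each. As the genus is positive, every $\gamma_j$ and $\gamma'_j$ must cross $\alpha$. The same holds for $\beta$.

It follows that no nonzero power of $D$ fixes any of our curves, and hence no nonzero power of $R$ does. To finish the first statement, we must distinguish $\delta_i$ from $\delta'_j$. Let $Y$ be the subsurface $\frac14\leq s\leq\frac34$. Each rung crosses each of the separating curves $\alpha$ and $\beta$ once, so its isotopy class determines an isotopy class of arcs in $Y$. For $\delta_i$ this is a horizontal arc in the lower half of $Q_i$. For $\delta'_j$ it is a horizontal arc in the upper half of $Q_j$. These $2p$ horizontal arcs are disjoint, and every region they cut from $Y$ contains a marked point. So no two are isotopic.

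Now suppose that an essential curve $\eta$ crosses none of the $\gamma_j,\gamma_j'$. The distinct curves $\gamma_j$ and $\gamma_{j+a}$ enclose a common marked point, so they cross. The same is true of $\gamma'_j$ and $\gamma'_{j+a}$. Thus $\eta$ is not one of our curves, and so it misses every rung. The intersection inequality for multitwists \cite[Lemma 4.2]{Iv} gives, for $q\geq1$,
\begin{align*}
0=i(D^q\gamma_0,\eta)\geq(qb-2)\,i(\gamma_0,\alpha)\,i(\alpha,\eta)+(qa-2)\,i(\gamma_0,\beta)\,i(\beta,\eta).
\end{align*}
So $\eta$ also misses $\alpha$ and $\beta$.

If $\eta$ lies in the disk bounded by $\alpha$, then it encloses at least two marked points, and hence a point of $A$. A rung from that point to $B$ must cross $\eta$, a contradiction. The disk bounded by $\beta$ is excluded in the same way. So $\eta$ lies in $Y$. But then it misses every arc of the filling system $\A_0$, which is impossible.
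\end{proof}

\begin{proposition}\label{example}
For every admissible triple and every choice of $E$, there is a pseudo-Anosov $f\in\Mod(\Sigma)$ that permutes $V$ as $R$ does, has $\widehat f=\sigma$, and satisfies
\begin{align*}
\ell(f)\leq C_3\,\frac{\sqrt{a+b}}{\min\{a,b\}}.
\end{align*}
\end{proposition}

\begin{proof}
Let $T_j$ be the product of the Dehn twists about $\gamma_j$ and $\gamma'_j$, and put $f=T_0^mR$. By Lemma \ref{fill} and Proposition \ref{criterion} of the Appendix, we can choose $m$ so that $f$ is pseudo-Anosov. The estimate below does not depend on $m$. Both $T_0$ and $\phi$ become trivial when the marked points are forgotten, so $\widehat f=\sigma$.

Put $k=\lfloor\nu/8\rfloor$. Then $k\geq\nu/16$ and $k+p\leq\nu/4$. We have
\begin{align*}
f^k=TR^k,\qquad\text{where } T=T_0^mT_1^m\cdots T_{k-1}^m.
\end{align*}
By Lemma \ref{disjoint}, the curves $\gamma_j,\gamma_j'$ with $0\leq j<k$ form a multicurve $\Gamma$, and $T$ is a multitwist about it. By the same lemma, there is a triangulation $\Delta$ containing the arcs of the two circles and all rungs with $0\leq j<k+p$. Let $X=X_\Delta$.

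Both $\Delta$ and $R^k\Delta$ contain the filling system $\A_k$. Proposition \ref{polygon} gives
\begin{align*}
d(X,R^kX)\leq C_2\sqrt{|\chi(\Sigma)|}.
\end{align*}

A component of $\Gamma$ crosses $\Delta$ at most once for each end of an arc at the two marked points it encloses. Different components enclose disjoint pairs of points, and the arcs of $\Delta$ have $6|\chi(\Sigma)|$ ends in all. So $\Gamma$ has length at most $6|\chi(\Sigma)|$ on $X$. By (\ref{twist}),
\begin{align*}
d(X,TX)\leq2\sqrt{12\pi|\chi(\Sigma)|}.
\end{align*}
Therefore
\begin{align*}
k\,\ell(f)\leq d(X,TR^kX)\leq d(X,TX)+d(X,R^kX)\leq\left(C_2+2\sqrt{12\pi}\right)\sqrt{2(a+b)}.
\end{align*}
Dividing by $k\geq\nu/16$ finishes the proof.
\end{proof}

\begin{remark}
For $p\geq5$ we have $L(f^p)=3-p<0$, so Tsai's argument applies to these examples, and their dilatations still carry her logarithm. The gain comes only from the factor $\sqrt m$ in Lemma \ref{round}, which has no counterpart in the Teichm\"uller metric.
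\end{remark}

\subsection{The case $n\geq100g$}

\begin{lemma}\label{split}
Let $p\geq3$ be odd, and let $M\geq30p$ be a multiple of $3$. Then there is an admissible triple $(p,a,b)$ with $a+b=M$ and $a,b\geq M/3$.
\end{lemma}

\begin{proof}
For each prime $q$ dividing $p$, the number $a$ must avoid the residues $0$, $M$ and $M/2$ modulo $q$. If $q=3$ these residues coincide, and if $q\geq5$ they do not exhaust $\ZZ/q$. By the Chinese remainder theorem, some residue class modulo $p$ is allowed. The interval $[M/3,2M/3]$ has length at least $10p$, so it meets this class.
\end{proof}

\begin{theorem}\label{many}
If $g\geq1$ and $n\geq100g$, then there is a pseudo-Anosov $f\in\Mod(S_{g,n})$ such that $\widehat f^{\,2g+1}$ is the identity and $\ell(f)\leq C_4/\sqrt n$.
\end{theorem}

\begin{proof}
Put $p=2g+1$. Choose $|E|\in\{0,1,2\}$ so that $M=n-p-1-|E|$ is a multiple of $3$. Since $p\leq3g$, we have $M\geq n-6g\geq30p$ and $M\geq n/2$. Take $a$ and $b$ from Lemma \ref{split}. Then $\Sigma=S_{g,n}$, and Proposition \ref{example} gives $\ell(f)\leq3C_3/\sqrt M$.
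\end{proof}

\begin{proof}[Proof of Theorem \ref{braids}]
The lower bound is case 2 of Theorem \ref{cases} with $m=1$. For the upper bound, take the power $f^{2g+1}$ of the class in Theorem \ref{many}.
\end{proof}

\subsection{The remaining cases}

Double covers let us trade marked points for genus.

\begin{lemma}\label{cover}
Let $f$ be given by Proposition \ref{example}. Let $W$ and $U$ be $R$-invariant sets with $W\cup U=V$, where $|W|$ is even and positive. Define $g$ and $n$ by
\begin{align*}
2g-2=2(p-3)+|W|,\qquad n=|U\cap W|+2\,|U-W|.
\end{align*}
If $g\geq2$, then $w_{g,n}\leq\sqrt2\,\ell(f)$.
\end{lemma}

\begin{proof}
For $p\nmid j$, the fixed points of $\sigma^j$ are $x$, $y$ and $z$, each of index $+1$. So $L(f^j)=3$. By Proposition \ref{lift}, the pseudo-Anosov representative of $f$ lifts to a double cover branched over $W$. The cover has genus $g$ by the Riemann--Hurwitz formula.

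The invariant foliations of $f$ lift as well. They have at least two prongs at every preimage of a point of $W$, so all their one-pronged points lie over $V-W\subset U$. Hence the lift is pseudo-Anosov when only the $n$ preimages of $U$ are marked. Lemma \ref{forget} bounds its translation length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound was obtained in Section \ref{lower}. For the upper bound we may discard finitely many pairs $(g,n)$. If $g=0$ or $n\leq2$, then $l_{g,n}=O(1/|\chi|)$ by \cite{HK,Pe,Ya}, and (\ref{linch}) applies. If $g\geq1$ and $n\geq100g$, we use Theorem \ref{many}. Two ranges remain.

Suppose that $3\leq n\leq g/20$. Let $p$ be whichever of $n$ and $n-1$ is odd. Choose $|E|\in\{0,1,2\}$ so that
\begin{align*}
M=2g-3p+3-|E|
\end{align*}
is a multiple of $3$. Then $M\geq37p$ and $M\geq g$. Take $a$ and $b$ from Lemma \ref{split}. Let $W=V$, which has $2g-2p+4$ points. Let $U=Z$ if $n=p$, and let $U=Z\cup\{z\}$ if $n=p+1$. Lemma \ref{cover} and Proposition \ref{example} give
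\begin{align*}
w_{g,n}\leq\frac{3\sqrt2\,C_3}{\sqrt g},
\end{align*}
which suffices because $|\chi|\leq3g$.

Finally suppose that $g/20<n<100g$, with $g$ large. Put $p=3$. Write $n=2a+r$, where $r\in\{0,4\}$ if $n$ is even and $r\in\{1,3\}$ if $n$ is odd. The two possible values of $a$ differ by $1$ or $2$, so we may choose $a$ prime to $3$. Then choose $|E|\in\{0,1,2\}$ so that
\begin{align*}
b=2g-6-|E|
\end{align*}
is congruent to $-a$ modulo $3$. The triple $(3,a,b)$ is admissible. Let $W=V-A$, which has $2g-2$ points. Let $U$ be the union of $A$ with $\emptyset$, $\{z\}$, $Z$ or $Z\cup\{z\}$, according as $r$ is $0$, $1$, $3$ or $4$. Lemma \ref{cover} and Proposition \ref{example} give
\begin{align*}
w_{g,n}\leq\sqrt2\,C_3\,\frac{\sqrt{a+b}}{\min\{a,b\}}.
\end{align*}
In this range $a$ and $b$ both lie between universal positive multiples of $|\chi|$, so the right side is $O(1/\sqrt{|\chi|})$.
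\end{proof}

\section{Appendix}

The criterion used in Proposition \ref{example} is a case of a theorem of Fathi \cite{Fa}. We include a proof for surfaces with marked points. It uses Thurston's hyperbolization theorem for Haken manifolds and his hyperbolic Dehn surgery theorem \cite{Th}.

\begin{proposition}\label{criterion}
Let $R\in\Mod(S)$ have at least two orbits of marked points. Let $\gamma$ and $\gamma'$ be disjoint essential curves, and let $T$ be the product of the Dehn twists about them. Suppose that
\begin{enumerate}
\item the curves $R^j\gamma$ and $R^j\gamma'$, for $j\in\ZZ$, are pairwise nonisotopic, and
\item every essential curve crosses one of them.
\end{enumerate}
Then $T^mR$ is pseudo-Anosov for all large $m$.
\end{proposition}

\begin{proof}
Let $F$ be a fiber of $M_R$, and let $\Gamma=\gamma\cup\gamma'\subset F$. Put $N=M_R-\Gamma$. The surface $F-\Gamma$ is incompressible in $N$, and cutting along it gives $F\times I$ with some curves removed from the boundary. Hence $N$ is irreducible.

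Let $\Theta$ be an incompressible torus in $N$, isotoped to meet $F-\Gamma$ in as few curves as possible. It does meet $F-\Gamma$, since $\pi_1F$ is free. So it is cut into incompressible annuli in $F\times I$. Each annulus is either vertical, up to isotopy, or parallel to an annulus in $F\times\partial I$. In the second case we call it horizontal. By minimality, the annulus in $F\times\partial I$ then contains a component of $\Gamma$.

Suppose that all the annuli are vertical. Then the whole $R$-orbit of a curve of $\Theta\cap F$ misses $\Gamma$. By condition 2 this curve is peripheral, and $\Theta$ is parallel to an end of $N$.

Otherwise, consider two consecutive horizontal annuli along $\Theta$, separated by $j\geq0$ vertical ones. Then $R^{\pm j}$ carries a component of $\Gamma$ to a component of $\Gamma$. By condition 1, $j=0$ and the two components are equal. So all the annuli are horizontal and run along one component of $\Gamma$. Thus $\Theta$ can be isotoped into a deleted neighborhood of that component, and again it is parallel to an end.

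The manifold $N$ has at least four ends, all of them tori. A Seifert fibered space with that many ends contains an essential torus, so $N$ is not Seifert fibered. By hyperbolization, $N$ is hyperbolic of finite volume. The mapping torus of $T^mR$ is obtained from $N$ by filling the two cusps at $\Gamma$ along slopes $\pm1/m$, measured in the framing given by $F$. It is hyperbolic for large $m$, and then its monodromy is pseudo-Anosov.
\end{proof}

\end{document}
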